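\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}}
\newcommand\D{\mathrm{D}}
\newcommand\rk{\mathrm{rk}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\FF{\mathbb{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cS{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Stability of almost all Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $\Gamma$ is stable if every automorphism of its canonical double cover $\Gamma\times K_2$ lies in $\mathrm{Aut}(\Gamma)\times\mathbb{Z}_2$. We prove that almost all Cayley graphs are stable: for every group of order $n$, the proportion of unstable Cayley graphs is at most $2^{-n/16+o(n)}$. We also prove that, outside a proportion $2^{-n/32+o(n)}$, a Cayley graph and its double cover both have the smallest possible automorphism group. The constants $1/16$ and $1/32$ are best possible. The second result gives the optimal exponential rate in the Babai--Godsil--Imrich--Lov\'{a}sz conjecture on graphical regular representations. The proofs do not use the classification of finite simple groups.
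\end{abstract}

\maketitle

\section{Introduction}

This paper is about the stability of a typical Cayley graph of an arbitrary finite group. We show that unstable Cayley graphs are exponentially rare, and we find the best exponential rate that is valid for all groups.

Groups and graphs are finite, and graphs are simple and undirected. We write $u\sim v$ for adjacency and $N(u)$ for the neighborhood of $u$. Throughout, $G$ is a group of order $n\geqslant2$. Logarithms are to base $2$ unless written $\ln$, and the constants implied by $O(\cdot)$ are absolute.

The \emph{canonical double cover} $\D(\Gamma)=\Gamma\times K_2$ of a graph $\Gamma$ has vertex set $V(\Gamma)\times\ZZ_2$, with an edge between $(u,0)$ and $(v,1)$ whenever $u\sim v$. Its automorphism group contains $\Aut(\Gamma)\times\ZZ_2$. We call $\Gamma$ \emph{stable} if the two groups are equal, and \emph{unstable} if not. An unstable graph is \emph{nontrivially unstable} if it is connected and non-bipartite and no two of its vertices have the same neighborhood.

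Let $\cS(G)$ be the set of inverse-closed subsets of $G\setminus\{1\}$. For $S\in\cS(G)$, the \emph{Cayley graph} $\Cay(G,S)$ has vertex set $G$, with $x\sim y$ when $yx^{-1}\in S$. Proportions of Cayley graphs of $G$ are taken over $\cS(G)$ unless we say otherwise.

Stability goes back to Maru\v{s}i\v{c}, Scapellato and Zagaglia Salvi~\cite{MSZ}, and Wilson~\cite{Wilson} found several families of unstable circulants. Qin, Xia and Zhou~\cite{QXZ} proved that no arc-transitive circulant is nontrivially unstable, and conjectured the same for circulants of odd order. Their conjecture was proved by Fernandez and Hujdurovi\'{c}~\cite{FH} and extended to abelian groups of odd order by Morris~\cite{Morris}. For general groups no description of the unstable Cayley graphs is in sight, and the basic question is an asymptotic one.

\begin{question}\label{ques}
Does the proportion of stable Cayley graphs of $G$ tend to $1$ as $|G|\to\infty$?
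\end{question}

Xia, Zhang and Zheng~\cite{XZZ} answered this affirmatively for abelian groups. To our knowledge the general case has been open. Asymptotic results on the stability of general graphs appear in~\cite{BHMV}. Gan, Spiga and Xia~\cite{GSX} treated the bipartite graphs defined by arbitrary subsets of $G$, but for most groups the inverse-closed subsets are too few for their result to apply. We answer Question~\ref{ques} for all groups.

\begin{theorem}\label{thm1}
For every group $G$ of order $n$, the proportion of unstable Cayley graphs of $G$ is at most
\[
2^{-n/16+O(n^{3/4}\log^2n)}.
\]
\end{theorem}

We also determine the automorphism group of a typical double cover. Let $R(G)$ be the group of right translations of $G$. Let $M(G)$ be the group of permutations $\alpha$ of $G$ such that
\[
\alpha(y)\alpha(x)^{-1}\in\{yx^{-1},xy^{-1}\}\quad\text{for all }x,y\in G.
\]
These are exactly the permutations that are automorphisms of every Cayley graph of $G$. By~\cite{BDS}, $|M(G):R(G)|\leqslant8$, and $M(G)=R(G)$ unless $G$ is abelian of exponent greater than $2$ or generalized dicyclic.

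A Cayley graph with automorphism group $R(G)$ is a \emph{graphical regular representation} (GRR). Babai, Godsil, Imrich and Lov\'{a}sz conjectured that, outside these two families of groups, almost all Cayley graphs are GRRs (see~\cite{BG}). Morris and Spiga~\cite{MS} proved the analogue for digraphs, and Xia and Zheng~\cite{XZ} proved the conjecture itself. Both proofs rely on the classification of finite simple groups, and both bound the exceptional proportion by $2^{-g(n)}$ with $g(n)$ smaller than $\sqrt n$. Exponents linear in $n$ were obtained for abelian groups~\cite{DSV}, for generalized dicyclic groups~\cite{MSV}, and for those extra automorphisms that normalize $R(G)$~\cite{Spiga}. The next theorem has no such restriction.

\begin{theorem}\label{thm2}
For every group $G$ of order $n$, the proportion of Cayley graphs $\Gamma$ of $G$ with $\Aut(\D(\Gamma))\neq M(G)\times\ZZ_2$ is at most
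\[
2^{-n/32+O(n^{3/4}\log^2n)}.
\]
In particular, this bounds the proportion with $\Aut(\Gamma)\neq M(G)$.
\end{theorem}

\begin{corollary}\label{cor}
Theorems~\ref{thm1} and~\ref{thm2} remain true when Cayley graphs of $G$ are counted up to isomorphism.
\end{corollary}

Neither constant can be improved. Below, $Q_8$ and $D_8$ are the quaternion and dihedral groups of order $8$.

\begin{theorem}\label{thm3}
Let $k\geqslant1$.
\begin{enumerate}[{\rm(a)}]
\item For $G=Q_8\times\ZZ_2^k$, the proportion of unstable Cayley graphs is at least $2^{-n/16}$. The proportion of nontrivially unstable ones is at least $(1-o(1))2^{-n/16}$ as $k\to\infty$.
\item For $G=\ZZ_4\times D_8\times\ZZ_2^k$, the proportion of Cayley graphs $\Gamma$ with $\Aut(\Gamma)\neq M(G)$ is at least $2^{-n/32}$.
\end{enumerate}
\end{theorem}

Our method comes from~\cite[Section~4]{QXZ}. There an automorphism of the double cover is written as a pair $(\alpha,\beta)$ of permutations. The identity $N(\alpha(w))=\beta(N(w))$ then shows that $\alpha$ and $\beta$ each preserve the Boolean square, the graph that joins vertices with a common neighbor. We use both observations in quantitative form. The identity lets us recover $\beta$ from a small sample of $\alpha$ and $S$, so only $2^{o(n)}$ pairs need to be considered. The Boolean square, taken with multiplicities, shows that the connection sets admitting a given pair span the self-adjoint part of a subspace of $\RR G$ closed under triple products. We prove a sharp lower bound on the codimension of such a space.

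Two further ideas are borrowed. Distinguishing vertices by their adjacency to a random set is due to Babai~\cite{Babai}. Decomposing a triple system along orthogonal tripotents is standard in Jordan theory~\cite{Loos}. We prove what we need of both.

Section~\ref{sec2} collects preliminary facts. Section~\ref{sec3} counts the relevant pairs, and Section~\ref{sec4} proves the codimension bound. Theorems~\ref{thm1} and~\ref{thm2} and Corollary~\ref{cor} are proved in Section~\ref{sec5}, and Theorem~\ref{thm3} in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Two-fold automorphisms}

A \emph{two-fold automorphism} of a graph $\Gamma$ is a pair $(\alpha,\beta)$ of permutations of $V(\Gamma)$ such that $u\sim v\Leftrightarrow\alpha(u)\sim\beta(v)$ for all vertices $u$ and $v$. If $(\alpha,\beta)$ is one, then so is $(\beta,\alpha)$. The next lemma is well known; see~\cite{MSZ} and~\cite[Lemma~4.1]{QXZ}.

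\begin{lemma}\label{lemTF}
If $\Gamma$ has a two-fold automorphism $(\alpha,\beta)$ with $\alpha\neq\beta$, then $\Gamma$ is unstable. The converse holds if $\Gamma$ is connected and non-bipartite.
\end{lemma}

\begin{proof}
The two-fold automorphisms correspond to the automorphisms of $\D(\Gamma)$ that preserve both $V(\Gamma)\times\{0\}$ and $V(\Gamma)\times\{1\}$. Such an automorphism lies in $\Aut(\Gamma)\times\ZZ_2$ exactly when $\alpha=\beta$. If $\Gamma$ is connected and non-bipartite, then $\D(\Gamma)$ is connected, so each of its automorphisms preserves or interchanges the two sets.
\end{proof}

We say that a subset $S$ of $G$ \emph{admits} a pair $(\alpha,\beta)$ of permutations of $G$ if
\begin{equation}\label{eqadmit}
yx^{-1}\in S\ \Leftrightarrow\ \beta(y)\alpha(x)^{-1}\in S\quad\text{for all }x,y\in G.
\end{equation}
For $S\in\cS(G)$ this says that $(\alpha,\beta)$ is a two-fold automorphism of $\Cay(G,S)$.

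\begin{lemma}\label{lemconn}
The proportion of Cayley graphs of $G$ that are disconnected or bipartite is at most $2^{-n/4+O(\log^2n)}$.
\end{lemma}

\begin{proof}
For such a graph, $S$ misses either the complement of a proper subgroup or a subgroup of index $2$. Each of these sets contains at least $(n/2-1)/2$ sets $\{g,g^{-1}\}$ with $g\neq1$, so it is missed by a proportion at most $2^{1-n/4}$ of $\cS(G)$. Every subgroup has a generating set of size at most $\log n$, so there are at most $n^{\log n}$ subgroups.
\end{proof}

\subsection{The real group algebra}

Let $\cA=\RR G$. We write $a(g)$ for the coefficient of $g$ in $a\in\cA$, and set
\[
a^*(g)=a(g^{-1}),\qquad\langle a,b\rangle=\sum_{g\in G}a(g)b(g),\qquad\rk(a)=\dim a\cA.
\]
All dimensions are over $\RR$. For a subspace $U$ of $\cA$, let $U^+=\{a\in U\mid a^*=a\}$ be its self-adjoint part.

We use the standard fact that $\cA$ is a direct sum of matrix algebras $M_m(\FF)$ with $\FF\in\{\RR,\CC,\HH\}$, in such a way that $*$ is conjugate transposition. We call these summands \emph{blocks}, and for each block we put $\varphi=\dim\FF\in\{1,2,4\}$. A self-adjoint element has real eigenvalues, and its spectral projections are real polynomials in it.

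A \emph{projection} is a self-adjoint idempotent. If projections $p$ and $p'$ have matrix ranks $k$ and $k'$ in a typical block, then, summing over the blocks,
\begin{equation}\label{eqdh}
\begin{aligned}
d(p,p')&:=\dim p\cA p'=\sum\varphi kk',\\
h(p)&:=\dim(p\cA p)^+=\sum\bigl(k+\varphi k(k-1)/2\bigr).
\end{aligned}
\end{equation}
Each block contributes at least $\varphi k^2/4$ to $h(p)$, and each real or complex block contributes at least $\varphi k^2/2$. In particular,
\begin{equation}\label{eqquarter}
h(p)\geqslant d(p,p)/4.
\end{equation}
Similarly, $\rk(a)=\sum\varphi m\rho$, where $\rho$ is the matrix rank of $a$ in the block.

\begin{lemma}\label{lemrank}
The following statements hold:
\begin{enumerate}[{\rm(a)}]
\item $\rk(2-t-t^{-1})\geqslant n/2$ for each $t\in G\setminus\{1\}$;
\item $\rk(f)\geqslant n/4$ for each nonzero $f\in\cA$ with at most four nonzero coefficients.
\end{enumerate}
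\end{lemma}

\begin{proof}
Since $2-t-t^{-1}=(1-t)^*(1-t)$, left multiplication by this element has kernel $\{a\mid ta=a\}$. The kernel has dimension $n/|\langle t\rangle|\leqslant n/2$, which gives~(a).

For~(b), choose translates $fg_1,fg_2,\ldots$ so that each support contains a point outside the earlier supports. This can be continued until the supports cover $G$, and so it yields at least $n/4$ linearly independent elements of $f\cA$.
\end{proof}

\subsection{Boolean squares with multiplicities}

For permutations $\alpha$ and $\beta$ of $G$, let $\cB(\alpha,\beta)$ be the space of all $a\in\cA$ such that
\[
a(\beta(y)\alpha(x)^{-1})=a(yx^{-1})=a(\alpha(y)\beta(x)^{-1})\quad\text{for all }x,y\in G,
\]
and put
\[
\delta(\alpha,\beta)=\dim\cA^+-\dim\cB(\alpha,\beta)^+.
\]
Let $\equiv$ be the equivalence relation on $G$ generated by $g\equiv g^{-1}$ and $yx^{-1}\equiv\beta(y)\alpha(x)^{-1}$. Then $\cB(\alpha,\beta)^+$ consists of the elements whose coefficients are constant on the classes of $\equiv$.

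If $a$ is the sum of the elements of $S\in\cS(G)$, then $a^2(yx^{-1})=|N(x)\cap N(y)|$ in $\Cay(G,S)$. Thus~\eqref{eqsquare} below is a linear form of the invariance of the Boolean square~\cite[Lemma~4.2]{QXZ}.

\begin{lemma}\label{lemtriple}
Let $\cB=\cB(\alpha,\beta)$. Then:
\begin{enumerate}[{\rm(a)}]
\item $\cB^*=\cB$, and $abc\in\cB$ for all $a,b,c\in\cB$;
\item the proportion of $S\in\cS(G)$ admitting $(\alpha,\beta)$ is $2^{-\delta(\alpha,\beta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $*$ interchanges the two defining conditions, so $\cB^*=\cB$. For $a,b,c\in\cB$ we have
\begin{equation}\label{eqsquare}
(ab)(\beta(y)\beta(x)^{-1})=\sum_{w\in G}a(\beta(y)\alpha(w)^{-1})\,b(\alpha(w)\beta(x)^{-1})=(ab)(yx^{-1}),
\end{equation}
and hence
\[
(abc)(\beta(y)\alpha(x)^{-1})=\sum_{w\in G}(ab)(\beta(y)\beta(w)^{-1})\,c(\beta(w)\alpha(x)^{-1})=(abc)(yx^{-1}).
\]
The same holds with $\alpha$ and $\beta$ interchanged. This proves~(a).

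The sets in $\cS(G)$ that admit $(\alpha,\beta)$ are the unions of classes of $\equiv$ that avoid $1$. There are $2^{\dim\cB^+-1}$ of them, while $|\cS(G)|=2^{\dim\cA^+-1}$. This proves~(b).
\end{proof}

\section{Counting two-fold automorphisms}\label{sec3}

Call a subset $S$ of $G$ \emph{separated} if $|S\triangle gS|\geqslant n^{3/4}$ for every $g\in G\setminus\{1\}$. The following bound covers all separated sets at once.

\begin{proposition}\label{propcount}
There is a set $\mathcal{P}$ of at most $2^{O(n^{3/4}\log^2n)}$ permutations of $G$ such that $\beta\in\mathcal{P}$ whenever a separated subset of $G$ admits $(\alpha,\beta)$.
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Put $p=n^{-1/4}\ln n<1$. Suppose that a separated set $S$ admits $(\alpha,\beta)$. For $y,y',b\in G$ let
\[
T_b(y,y')=\{yb^{-1},\ \beta(y')\alpha(b)^{-1}\}.
\]

\smallskip
\textit{Claim 1}: There are subsets $B$ and $P$ of $G$, each of size at most $4pn$, with the following property. For all distinct $y,y'\in G$ there is $b\in B$ such that $T_b(y,y')\subseteq P$ and exactly one of $yb^{-1}$ and $y'b^{-1}$ lies in $S$.
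\smallskip

Form $B$ and $P$ by including each element of $G$ in each set with probability $p$, all choices being independent. Fix $y\neq y'$, and let $\Delta$ be the set of $b\in G$ for which exactly one of $yb^{-1}$ and $y'b^{-1}$ lies in $S$. Then
\[
|\Delta|=|S\triangle yy'^{-1}S|\geqslant n^{3/4}.
\]
The maps $b\mapsto yb^{-1}$ and $b\mapsto\beta(y')\alpha(b)^{-1}$ are injective, so each $T_b(y,y')$ meets $T_{b'}(y,y')$ for at most two $b'\neq b$. We can therefore pick at least $n^{3/4}/3$ elements $b\in\Delta$ whose sets $T_b(y,y')$ are pairwise disjoint. For these $b$, the events ``$b\in B$ and $T_b(y,y')\subseteq P$'' are independent, and each has probability at least $p^3$. The probability that none occurs is at most
\[
\exp(-p^3n^{3/4}/3)=\exp(-(\ln n)^3/3)<1/(2n^2).
\]
So the required property fails with probability less than $1/2$. By Markov's inequality, each of $|B|$ and $|P|$ exceeds $4pn$ with probability at most $1/4$. Claim~1 follows.

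\smallskip
\textit{Claim 2}: The quadruple $(B,\alpha|_B,P,S\cap P)$ determines $\beta$.
\smallskip

Say that $z\in G$ \emph{matches} $y\in G$ if
\[
yb^{-1}\in S\cap P\ \Leftrightarrow\ z\alpha(b)^{-1}\in S\cap P
\]
for every $b\in B$ with $yb^{-1}\in P$ and $z\alpha(b)^{-1}\in P$. This notion depends only on the quadruple. By~\eqref{eqadmit}, $\beta(y)$ matches $y$. Let $z=\beta(y')$ with $y'\neq y$, and take $b$ as in Claim~1. By~\eqref{eqadmit}, $z\alpha(b)^{-1}\in S$ if and only if $y'b^{-1}\in S$, and this holds if and only if $yb^{-1}\notin S$. Hence $z$ does not match $y$. So $\beta(y)$ is the only element matching $y$, which proves Claim~2.

\smallskip
There are at most $(n^2+1)^{4pn}$ possibilities for $(B,\alpha|_B)$ and at most $(2n+1)^{4pn}$ for $(P,S\cap P)$. The product of these numbers is $2^{O(n^{3/4}\log^2n)}$.
\end{proof}

\section{Subspaces closed under triple products}\label{sec4}

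The constants in our theorems come from the following inequality.

\begin{proposition}\label{propcodim}
Let $\cB$ be a subspace of $\cA$ such that $\cB^*=\cB$ and $abc\in\cB$ for all $a,b,c\in\cB$. If $f\in\cA^+$ is orthogonal to $\cB^+$, then
\[
\rk(f)\leqslant8\,(\dim\cA^+-\dim\cB^+).
\]
\end{proposition}

\begin{proof}
Put $\delta=\dim\cA^+-\dim\cB^+$. Every product of an odd number of elements of $\cB$ lies in $\cB$. A \emph{tripotent} is a nonzero $u\in\cB^+$ with $u^3=u$, and two tripotents are \emph{orthogonal} if their product is $0$.

Choose pairwise orthogonal tripotents $u_1,\dots,u_r$ with $r\geqslant0$ as large as possible. Put $q_i=u_i^2$ for $i\geqslant1$ and $q_0=1-q_1-\dots-q_r$. These are projections with sum $1$ and pairwise products $0$. For $b\in\cB$ and $i\geqslant1$, the elements $q_ib=u_iu_ib$ and $bq_i$ lie in $\cB$, and hence so do $q_0b$ and $bq_0$. Thus $\cB$ is the direct sum of the spaces $\cB_{ij}=q_i\cB q_j$, and $\cB_{ji}=\cB_{ij}^*$. Writing $J_i=\cB_{ii}^+$, we get
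\begin{equation}\label{eqdelta}
\delta=\sum_{i}\bigl(h(q_i)-\dim J_i\bigr)+\sum_{i<j}\bigl(d(q_i,q_j)-\dim\cB_{ij}\bigr).
\end{equation}

Call an index $i\geqslant1$ \emph{definite} if $u_i=\pm q_i$, and \emph{indefinite} otherwise. Call $i$ \emph{full} if it is definite and $h(q_i)=1$. The index $0$ is not full.

\smallskip
\textit{Claim 1}: We have $J_0=0$. For $i\geqslant1$, every element of $J_i$ that commutes with $u_i$ is a real multiple of $u_i$. In particular, $J_i=\RR q_i$ if $i$ is definite.
\smallskip

Suppose that $0\neq b\in J_0$. Choose an odd real polynomial that takes the value $1$ at each positive eigenvalue of $b$ or $-b$. Its value at $b$ is a tripotent in $q_0\cA q_0$, contrary to the choice of $r$.

Now let $b\in J_i$ commute with $u_i$, where $i\geqslant1$. Then $c=u_ib$ is a self-adjoint element of the algebra $q_i\cA q_i$, and it commutes with $u_i$. If $c\notin\RR q_i$, then $c$ has a spectral projection $p\neq0,q_i$ in this algebra. Since $u_ic^k\in\cB$ for all $k\geqslant0$, the elements $u_ip$ and $u_i(q_i-p)$ are orthogonal tripotents. Replacing $u_i$ by these two increases $r$, a contradiction. So $c\in\RR q_i$, and $b=u_ic\in\RR u_i$.

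\smallskip
\textit{Claim 2}: Let $i$ be indefinite, and write $u_i=p-p'$ with nonzero projections $p,p'$ such that $p+p'=q_i$. Then
\[
\dim J_i\leqslant1+\min\{3,\,d(p,p')\},
\]
and $J_i$ contains no nonzero positive semidefinite element.
\smallskip

Write $u=u_i$ and $q=q_i$. The map $b\mapsto ubu$ is a linear involution of $J_i$. By Claim~1, $J_i=\RR u\oplus W$, where $W$ consists of the elements of $J_i$ that anticommute with $u$. Each $w\in W$ satisfies $pwp=p'wp'=0$, so it is determined by $pwp'$. Hence $\dim W\leqslant d(p,p')$.

If $b=\mu u+w$ is positive semidefinite, with $\mu\in\RR$ and $w\in W$, then so are $pbp=\mu p$ and $p'bp'=-\mu p'$. Thus $\mu=0$ and $pbp=p'bp'=0$, which forces $b=0$.

It remains to show that $\dim W\leqslant3$. For $w\in W$, the element $uw^2$ lies in $J_i$ and commutes with $u$. By Claim~1, $w^2=Q(w)q$ for a real number $Q(w)$, and $Q$ is a positive definite quadratic form on $W$. Suppose that $\dim W\geqslant4$, and take $w_1,\dots,w_4\in W$ orthonormal for $Q$. They anticommute pairwise and have square $q$. So $\omega=w_1w_2w_3w_4$ is self-adjoint, is invertible in $q\cA q$, commutes with $u$, and anticommutes with $w_1$. Now $u\omega\in J_i$ commutes with $u$, so $\omega\in\RR q$ by Claim~1. But no nonzero multiple of $q$ anticommutes with $w_1$. This proves Claim~2.

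\smallskip
\textit{Claim 3}: If $i$ is not full, then $h(q_i)-\dim J_i\geqslant d(q_i,q_i)/8$.
\smallskip

For $i=0$ this follows from Claim~1 and~\eqref{eqquarter}. If $i$ is definite, then $h(q_i)\geqslant2$ and $\dim J_i=1$, so $h(q_i)-\dim J_i\geqslant h(q_i)/2$ and~\eqref{eqquarter} applies again.

Let $i$ be indefinite, take $p$ and $p'$ as in Claim~2, and put $e=d(p,p')$. Then
\[
h(q_i)=h(p)+h(p')+e,\qquad d(q_i,q_i)=d(p,p)+d(p',p')+2e.
\]
Since $h(p)+h(p')\geqslant2$, Claim~2 gives
\begin{equation}\label{eqindef}
h(q_i)-\dim J_i\geqslant\frac{h(p)+h(p')}{2}+e-\min\{3,e\}.
\end{equation}
If $e\geqslant4$, then $e-3\geqslant e/4$, and the claim follows from~\eqref{eqindef} and~\eqref{eqquarter}. If $e\leqslant3$, then no quaternionic block contributes to $e$. Let $\sum'$ denote summation over the real and complex blocks. In the notation of~\eqref{eqdh}, $2e\leqslant\sum'\varphi(k^2+k'^2)$. The estimates following~\eqref{eqdh} now give
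\[
h(p)+h(p')\geqslant\frac{d(p,p)+d(p',p')}{4}+\frac14{\sum}'\varphi(k^2+k'^2)\geqslant\frac{d(q_i,q_i)}{4},
\]
and the claim again follows from~\eqref{eqindef}.

\smallskip
\textit{Claim 4}: If $i\neq j$ and $\dim\cB_{ij}>d(q_i,q_j)/2$, then $i$ and $j$ are full and $\cB_{ij}=q_i\cA q_j\neq0$.
\smallskip

By symmetry we may assume that $i\geqslant1$. The subspaces $\cB_{ij}$ and $u_i\cB_{ij}$ of $q_i\cA q_j$ have equal dimension, so they meet nontrivially. Take $b=u_ib'\neq0$ with $b,b'\in\cB_{ij}$. Then
\[
bb^*=u_ib'b^*\in J_i\quad\text{and}\quad b^*b=b^*u_ib'\in J_j
\]
are nonzero and positive semidefinite. By Claims~1 and~2, $j\geqslant1$ and both $i$ and $j$ are definite. Rescale $b$ so that $bb^*=q_i$. Then $b^*b$ is a nonzero projection in $\RR q_j$, so $b^*b=q_j$.

Since $q_i\in\cB$, the space $\cB_{ii}$ is closed under multiplication. It is a division algebra, because $aa^*$ is a positive multiple of $q_i$ for each nonzero $a\in\cB_{ii}$. The map $a\mapsto ab^*=aq_jb^*$ is a linear bijection from $q_i\cA q_j$ to $q_i\cA q_i$, with inverse $c\mapsto cb=cq_ib$. It therefore takes $\cB_{ij}$ onto $\cB_{ii}$, and so $\dim\cB_{ii}>d(q_i,q_i)/2$. As $q_i\cA q_i$ is a left vector space over $\cB_{ii}$, we must have $q_i\cA q_i=\cB_{ii}$. Hence $\cB_{ij}=q_i\cA q_j$ and $h(q_i)=\dim J_i=1$. The same argument applies to $j$, and Claim~4 is proved.

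\smallskip
We now compare $\delta$ with $\rk(f)$. If $i$ is full, then by~\eqref{eqdh} the projection $q_i$ lies in a single block and has matrix rank one. For full $i$ and $j$, write $i\approx j$ if $i=j$ or $0\neq q_i\cA q_j\subseteq\cB$. This is an equivalence relation: if $q_i,q_j,q_l$ have rank one in the same block, then $q_i\cA q_l$ is spanned by $(q_i\cA q_j)\,q_j\,(q_j\cA q_l)$. Each class belongs to one block. By~\eqref{eqdelta} and Claims~3 and~4,
\begin{equation}\label{eqsum}
8\delta\geqslant\sum_{i\text{ not full}}d(q_i,q_i)+2\sum_{(i,j)}d(q_i,q_j),
\end{equation}
where the last sum runs over the ordered pairs of distinct indices that are not related by $\approx$.

For a class $C$, put $p_C=\sum_{i\in C}q_i$. Then $(p_C\cA p_C)^+\subseteq\cB^+$, and so
\[
\langle p_Cfp_C,\,p_Cfp_C\rangle=\langle f,\,p_Cfp_C\rangle=0.
\]
Thus $p_Cfp_C=0$.

Fix a block $M_m(\FF)$. Let $k_i$ be the matrix rank of $q_i$ in it, and let $K$ be the sum of the $k_i$ over the indices that are not full. Let $m_1\geqslant m_2\geqslant\cdots$ be the sizes of the classes belonging to this block, with $m_1=0$ if there are none. Their sum is $m-K$. The block contributes $\varphi L$ to the right side of~\eqref{eqsum}, where
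\[
L=2m^2-2\sum_s m_s^2-\sum_{i\text{ not full}}k_i^2\ \geqslant\ 2m^2-2m_1(m-K)-K^2.
\]
Let $\rho$ be the matrix rank of $f$ in the block. Since $f$ vanishes on an $m_1\times m_1$ corner, $\rho\leqslant\min\{m,\,2(m-m_1)\}$. If $m_1\geqslant m/2$, then $K\leqslant m_1$ and
\[
L\geqslant2m(m-m_1)+K(2m_1-K)\geqslant m\rho.
\]
If $m_1<m/2$, then
\[
L\geqslant2m^2-m(m-K)-K^2=m^2+K(m-K)\geqslant m\rho.
\]
Summing over the blocks gives $8\delta\geqslant\sum\varphi m\rho=\rk(f)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

We begin with a single pair of permutations.

\begin{lemma}\label{lemone}
Let $\alpha$ and $\beta$ be permutations of $G$. The proportion of $S\in\cS(G)$ admitting $(\alpha,\beta)$ is
\begin{enumerate}[{\rm(a)}]
\item at most $2^{-n/16}$ if $\alpha\neq\beta$;
\item at most $2^{-n/32}$ if $\alpha=\beta\notin M(G)$.
\end{enumerate}
\end{lemma}

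\begin{proof}
By Lemma~\ref{lemtriple} and Proposition~\ref{propcodim}, the proportion is at most $2^{-\rk(f)/8}$ for every $f\in\cA^+$ orthogonal to $\cB(\alpha,\beta)^+$.

If $\alpha\neq\beta$, choose $x$ such that $t=\beta(x)\alpha(x)^{-1}\neq1$. Then $1\equiv t\equiv t^{-1}$, so we may take $f=2-t-t^{-1}$. If $\alpha=\beta\notin M(G)$, then there are $g\equiv g'$ with $g'\notin\{g,g^{-1}\}$, so we may take $f=g+g^{-1}-g'-g'^{-1}\neq0$. Lemma~\ref{lemrank} gives $\rk(f)\geqslant n/2$ in the first case and $\rk(f)\geqslant n/4$ in the second.
\end{proof}

\begin{lemma}\label{lemsep}
The proportion of $S\in\cS(G)$ that are not separated is at most $2^{-n/16+O(n^{3/4}\log n)}$.
\end{lemma}

\begin{proof}
Fix $g\neq1$. The subsets of $G$ form a vector space over $\FF_2$ under symmetric difference, $\cS(G)$ is a subspace, and the map $S\mapsto S\triangle gS$ is linear on it. Every set in its kernel admits the pair $(\mathrm{id},\,y\mapsto gy)$. By Lemma~\ref{lemone}(a), the kernel, and hence each fiber of the map, has at most $2^{-n/16}|\cS(G)|$ elements. At most $(n+1)^{n^{3/4}}$ subsets of $G$ have size less than $n^{3/4}$. Summing over these subsets and over $g$ gives the bound.
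\end{proof}

The two theorems now follow from a union bound.

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
By Lemmas~\ref{lemconn} and~\ref{lemsep}, after discarding a proportion $2^{-n/16+O(n^{3/4}\log n)}$ of $\cS(G)$ we may assume that $S$ is separated and that $\Gamma=\Cay(G,S)$ is connected and non-bipartite. Let $\mathcal{P}$ be as in Proposition~\ref{propcount}. If $S$ admits $(\alpha,\beta)$, then it also admits $(\beta,\alpha)$, so $\alpha,\beta\in\mathcal{P}$.

If $\Gamma$ is unstable, then by Lemma~\ref{lemTF} the set $S$ admits a pair $(\alpha,\beta)\in\mathcal{P}^2$ with $\alpha\neq\beta$. By Lemma~\ref{lemone}(a), the proportion of such $S$ is at most $|\mathcal{P}|^22^{-n/16}$. This proves Theorem~\ref{thm1}.

If $\Gamma$ is stable and $\Aut(\D(\Gamma))\neq M(G)\times\ZZ_2$, then $S$ admits $(\alpha,\alpha)$ for some $\alpha\in\mathcal{P}\setminus M(G)$. By Lemma~\ref{lemone}(b), the proportion of such $S$ is at most $|\mathcal{P}|2^{-n/32}$. Together with Theorem~\ref{thm1}, this proves Theorem~\ref{thm2}.
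\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $\Aut(\Cay(G,S))=M(G)$ and that $\Cay(G,T)\cong\Cay(G,S)$. By vertex-transitivity there is an isomorphism $\psi\colon\Cay(G,T)\to\Cay(G,S)$ fixing $1$. Conjugation by $\psi$ is a homomorphism from $R(G)$ to $M(G)$. This homomorphism determines $\psi$, because the image of the translation $x\mapsto xg$ sends $1$ to $\psi(g)$. It therefore determines $T=\psi^{-1}(S)$.

Since $R(G)$ has a generating set of size at most $\log n$ and $|M(G)|\leqslant8n$, there are at most $(8n)^{\log n}$ such sets $T$. By Theorem~\ref{thm2}, for large $n$ the number of isomorphism classes is at least $|\cS(G)|/(2(8n)^{\log n})$. The number of exceptional classes is at most the number of exceptional sets. So the bounds change by a factor $2^{O(\log^2n)}$, which the error terms absorb.
\end{proof}

\begin{remark}
Proposition~\ref{propcount} does not require $S$ to be inverse-closed, so it also sharpens the theorem of~\cite{MS}. Among all subsets of $G\setminus\{1\}$, the proportion whose Cayley digraph has an automorphism outside $R(G)$ is at most $2^{-n/4+O(n^{3/4}\log^2n)}$.

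Indeed, for $g\neq1$ the proportion of sets with $gS=S$ is at most $2^{-n/2}$, so the argument of Lemma~\ref{lemsep} disposes of the sets that are not separated. Let $\alpha\in\mathcal{P}\setminus R(G)$, and consider the equivalence relation generated by the pairs $(yx^{-1},\alpha(y)\alpha(x)^{-1})$. Its singleton classes lie in the proper subgroup $\{g\mid\alpha(gx)=g\alpha(x)\text{ for all }x\}$. So it has at most $3n/4$ classes, and a proportion at most $2^{-n/4}$ of the sets admit $(\alpha,\alpha)$. A transvection of $\ZZ_2^k$ attains this value, so the constant $1/4$ is best possible.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec6}

The pair used for~(a) is the non-abelian analogue of a construction of Wilson~\cite[Theorem~C.1]{Wilson} for circulants.

\begin{proof}
(a) Let $G=Q_8\times\ZZ_2^k$, let $H=Q_8\times\ZZ_2^{k-1}$, and let $z$ be the involution of $Q_8$. Define
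\[
\alpha(x)=\begin{cases}xz&\text{if }x\in H,\\x&\text{if }x\notin H,\end{cases}
\qquad
\beta(y)=\begin{cases}y&\text{if }y\in H,\\yz&\text{if }y\notin H.\end{cases}
\]
For $g=yx^{-1}$, the element $\beta(y)\alpha(x)^{-1}$ equals $gz$ if $g\in H$, and equals $g$ otherwise. If $g$ has order $4$, then $gz=g^{-1}$. The other $n/8$ elements of $H$ satisfy $g^2=1$ and form $n/16$ pairs $\{g,gz\}$. Hence $\delta(\alpha,\beta)=n/16$. As $\alpha\neq\beta$, Lemmas~\ref{lemTF} and~\ref{lemtriple}(b) show that a proportion at least $2^{-n/16}$ of the Cayley graphs of $G$ are unstable.

If two vertices of $\Cay(G,S)$ have the same neighborhood, then $Sg=S$ for some $g\neq1$, and so $Sw=S$ for some involution $w$. Every involution of $G$ is central, so multiplication by $w$ splits the $n/4$ solutions of $x^2=1$ into $n/8$ pairs. The proportion of such $S$ is therefore at most $n2^{-n/8}$. This and Lemma~\ref{lemconn} give the second statement of~(a).

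(b) Let $G=\ZZ_4\times D_8\times\ZZ_2^k$, and let $\alpha$ be the group automorphism $(i,x,v)\mapsto(-i,x,v)$. Then $\alpha(g)\in\{g,g^{-1}\}$ unless $i$ is odd and $x$ has order $4$. The $n/8$ exceptional elements form $n/16$ sets $\{g,g^{-1}\}$, which $\alpha$ interchanges in pairs. Hence $\alpha\notin M(G)$ and $\delta(\alpha,\alpha)=n/32$. By Lemma~\ref{lemtriple}(b), $\alpha$ is an automorphism of a proportion $2^{-n/32}$ of the Cayley graphs of $G$.
\end{proof}

\begin{remark}
The group in~(b) is not abelian. It is not generalized dicyclic either, since no element is the square of half of its elements. So $M(G)=R(G)$, and the constant $1/32$ is best possible for the enumeration of GRRs as well.
\end{remark}

\end{document}
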